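\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\theoremstyle{definition}
\newtheorem{assump}[equation]{Assumption}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.}\ \textit{#2}\ }
\newcommand{\case}[2]{\par\medskip\noindent\textbf{Case #1.}\ \textit{#2}\ }

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ctr}{\mathbf{Z}}
\newcommand{\ov}{\overline}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
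\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Cayley graphs on abelian groups of bounded rank]{Automorphisms of a Cayley graph on \\ an abelian group of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Cayley graph on an abelian group can have a huge automorphism group for two well-known reasons: it may be a generalized wreath product, or a symmetric group may act on a direct factor of the group. For circulant graphs, it is known that there are no other reasons.

We prove a corresponding structure theorem for abelian groups of every fixed rank. If $X$ is a Cayley graph (or digraph) on an abelian group of order~$n$ and rank~$r$, then $\Aut X$ has a subgroup of index at most $n^{c(r)}$ that is either a direct product of symmetric groups and a group of translations, or a generalized wreath product of the automorphism groups of two smaller colored Cayley digraphs. The exponent $c(r)$ must grow at least exponentially with~$r$. The theorem applies, in particular, to the canonical double cover of every circulant graph, whatever its order and valency.
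\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite abelian group, written additively. Its \emph{rank} is the least number of elements that generate it. We identify $A$ with its group of translations, so $A \le \Sym(A)$.

\begin{defn}
Let $\gamma$ be a function from~$A$ to a set of colors. The \emph{colored Cayley digraph} $\Cay(A,\gamma)$ has vertex set~$A$, and its arc from $x$ to~$y$ has color $\gamma(y-x)$. Automorphisms are required to preserve colors. Taking $\gamma$ to be the characteristic function of a set~$S$ gives the usual Cayley digraph $\Cay(A,S)$, which is a graph if $S = -S$ and $0 \notin S$.
\end{defn}

We are interested in the structure of $\Aut \Cay(A,\gamma)$. One way for this group to be large is that $A = A_1 \times C$, and every permutation of the first coordinate is an automorphism. The following definitions describe another.

\begin{defn}[cf.\ \cite{BDM,DSV}] \label{WreathDefn}
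A \emph{wreath decomposition} of $X = \Cay(A,\gamma)$ is a pair $(L,W)$ of subgroups, such that $\{0\} \neq L \le W \neq A$, and $\gamma$ is constant on $s + L$ for every $s \in A \setminus W$. If $X$ has a wreath decomposition, then $X$ is a \emph{generalized wreath product}.
\end{defn}

\begin{defn}[cf.\ \cite{EP-Schurity}] \label{GroupWreathDefn}
Let $L \le W \le A$, let $W \le G_1 \le \Sym(W)$, and let $A/L \le G_2 \le \Sym(A/L)$. Assume that $G_1$ permutes the cosets of~$L$, and that $G_2$ permutes the cosets of~$W/L$. The \emph{generalized wreath product} of $G_1$ and~$G_2$ consists of the permutations~$g$ of~$A$, such that
\begin{enumerate}
\item $g$ permutes the cosets of~$L$, and induces an element of~$G_2$, and
\item for each $x \in A$, the map $w \mapsto g(x+w) - g(x)$ on~$W$ belongs to~$G_1$.
\end{enumerate}
\end{defn}

For cyclic groups, the theory of Schur rings shows that these two constructions explain everything except multiplication by units:

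\begin{thm}[Leung-Man \cite{LM1,LM2}, Evdokimov-Ponomarenko \cite{EP}; see \cite{Li-Cyclic,BDM}] \label{Cyclic}
Let $X$ be a circulant digraph of order~$n$ that is not a generalized wreath product. Then there is a decomposition $\ZZ_n = D \times A_1 \times \cdots \times A_k$, such that
\[ \Aut X = G_D \times \Sym(A_1) \times \cdots \times \Sym(A_k) , \]
where $D \le G_D \le D \rtimes \Aut D$.
\end{thm}

For noncyclic groups, descriptions of this kind have been obtained in special families. These include $\ZZ_p^2$ \cite{DW}, $\ZZ_p^3$ \cite{DK}, $\ZZ_p \times \ZZ_{p^2}$ \cite{Dobson-pp2}, and groups whose Schur rings have been analyzed, such as $\ZZ_2 \times \ZZ_{2^k}$ \cite{MP} (see also \cite{Ryabov}). There are also classifications in small valency, such as \cite{BFSX}. For a general abelian group, Dobson-Spiga-Verret \cite{DSV} showed that a Cayley graph with more than the obvious automorphisms must be a generalized wreath product, or a direct product of a special form, or invariant under an additional group automorphism. Their method examines a minimal overgroup of the obvious automorphisms, so it does not describe the rest of $\Aut X$.

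Our main result describes the whole automorphism group, up to polynomial index, for abelian groups of any fixed rank. It makes no assumption on the order or the valency.

\begin{thm} \label{Main}
For every $r \ge 1$, there is a constant $c = c(r)$ with the following property. If $X$ is a colored Cayley digraph on an abelian group~$A$ of order~$n$ and rank at most~$r$, then there is a group~$H$, such that
\[ A \le H \le \Aut X, \qquad |{\Aut X} : H| \le n^c , \]
and one of the following is true.
\begin{enumerate}
\item \label{Main-sym}
There is a decomposition $A = D \times A_1 \times \cdots \times A_k$, with $k \ge 0$ and $|A_i| \ge 5$ for all~$i$, such that
\[ H = D \times \Sym(A_1) \times \cdots \times \Sym(A_k) . \]
\item \label{Main-wreath}
$X$ has a wreath decomposition $(L,W)$, and $H$ is the generalized wreath product of $\Aut X_1$ and $\Aut X_2$, for certain colored Cayley digraphs $X_1$ on~$W$ and $X_2$ on~$A/L$.
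\end{enumerate}
\end{thm}

The digraphs $X_1$ and~$X_2$ are essentially an induced subgraph and a quotient of~$X$ (see Lemma~\ref{Stabilizer}). They are smaller than~$X$, and the theorem applies to them with the same~$r$.

\begin{cor} \label{OrderCor}
In the situation of Theorem~\ref{Main}, either
\begin{enumerate}
\item $|{\Aut X}| \le n^{c+1}$, or
\item $X$ is a generalized wreath product, or
\item $A = A_1 \times C$, where $|A_1| \ge 5$ is prime, and $\Sym(A_1) \le \Aut X$.
\end{enumerate}
\end{cor}

Noncyclic groups cannot be avoided even in questions about circulant graphs. The \emph{canonical double cover} of a graph $X = \Cay(A,S)$ is
\[ BX = \Cay \bigl( A \times \ZZ_2, S \times \{1\} \bigr) , \]
and $X$ is \emph{unstable} if $\Aut BX$ is larger than $\Aut X \times \ZZ_2$. Wilson \cite{Wilson} asked for an explanation of the extra automorphisms of $BX$ when $X$ is a circulant graph. Hujdurovi\'c-Mitrovi\'c-Morris \cite{HMM} found the unstable circulant graphs of valency at most~$7$, and classifications are also known for odd order \cite{FH} and square-free order \cite{Bychawski}. When $n$ is even, $\ZZ_n \times \ZZ_2$ has rank~$2$, so Theorem~\ref{Cyclic} does not apply to~$BX$. Theorem~\ref{Main} does, and it has the following consequence.

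\begin{cor} \label{CoverCor}
Let $X$ be a Cayley graph on an abelian group of order~$n$ and rank at most~$r$. If $BX$ is not a generalized wreath product, then
\[ |{\Aut BX} : \Aut X \times \ZZ_2| \le (2n)^{c(r+1)} . \]
\end{cor}

\begin{rem}
\leavevmode
\begin{enumerate}
\item The dependence on the rank cannot be removed. Example~\ref{Sharp} shows that $c(3k+1) \ge \binom{2k}{k}/(3k+1) - 1$, even for connected, undirected, uncolored graphs.
\item Even in rank~$2$, a generalized wreath product need not have any wreath decomposition that is preserved by all of its automorphisms (see Example~\ref{NotInvt}). The point of conclusion~(\ref{Main-wreath}) is that a subgroup of polynomial index preserves one.
\item Theorem~\ref{Main} does not determine $\Aut X$ exactly, so it is not a criterion for stability.
\item The proof depends on the classification of finite simple groups, through Theorem~\ref{Li}.
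\end{enumerate}
\end{rem}

The paper is organized as follows. Section~\ref{PrelimSect} collects preliminaries, and Section~\ref{ComponentSect} describes the components of a permutation group that contains~$A$. Section~\ref{IndexSect} gives two conditions that force a subgroup to have polynomial index. The proof of Theorem~\ref{Main} then has two parts, according to whether some block of $\Aut X$ lies between the two subgroups of a wreath decomposition. Section~\ref{NoWreathSect} obtains conclusion~(\ref{Main-sym}) when there is no such block, and Section~\ref{WreathSect} obtains conclusion~(\ref{Main-wreath}) when there is one. The corollaries and examples are in Section~\ref{EgSect}.

\section{Preliminaries} \label{PrelimSect}

\begin{assump} \label{Standing}
In Sections \ref{PrelimSect}--\ref{WreathSect}, $A$ is an abelian group of order~$n$ and rank at most~$r$, and $A \le G \le \Sym(A)$. A quantity is \emph{bounded} if it has an upper bound that depends only on~$r$. (Note that subgroups and quotients of~$A$ also have rank at most~$r$.)
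\end{assump}

\subsection{Basic definitions and notation}

\begin{notation}
Let $N \le \Sym(A)$ and $x,a \in A$.
\begin{enumerate}
\item $N_x$ is the stabilizer of~$x$, and $N(x)$ is its orbit.
\item The \emph{support} of~$N$ is the set of points that $N$ does not fix.
\item $aNa^{-1}$ is the conjugate of~$N$ by the translation $x \mapsto x + a$.
\item A \emph{$G$-subgroup} is a subgroup of~$A$ whose cosets are permuted by~$G$.
\item $\ctr(N)$ is the center of~$N$.
\item The \emph{sectional rank} of a finite group is the largest~$k$, such that $\ZZ_\ell^k$ is a quotient of a subgroup, for some prime~$\ell$.
\end{enumerate}
\end{notation}

The following well-known facts will often be used without comment.

\begin{lem} \label{Blocks}
\leavevmode
\begin{enumerate}
\item A translation-invariant partition of an abelian group consists of the cosets of a subgroup. Hence, every block of~$G$ that contains~$0$ is a $G$-subgroup.
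\item If $A$ normalizes~$N$, then the orbits of~$N$ are the cosets of the subgroup $N(0)$. If $N$ is normal in~$G$, then $N(0)$ is a $G$-subgroup.
\item \label{Blocks-gen}
If $Y \subseteq A$ is $G_0$-invariant, then $G \le \Aut \Cay(A,Y)$, and $\langle Y \rangle$ is a $G$-subgroup.
\item If $G \le \Aut \Cay(A,\gamma)$, then $\gamma$ is constant on every orbit of~$G_0$.
\end{enumerate}
\end{lem}

\subsection{Generalized wreath products}

\begin{lem} \label{Stabilizer}
Let $(L,W)$ be a wreath decomposition of $X = \Cay(A,\gamma)$.
\begin{enumerate}
\item \label{Stabilizer-local}
For $l \in L$, the permutation that adds~$l$ to each element of~$W$, and fixes all other points, is an automorphism of~$X$.
\item \label{Stabilizer-H}
Assume $L$ is as large as possible for the given~$W$. Let $X_1 = \Cay(W,\gamma_1)$, where $\gamma_1(w)$ records both $\gamma(w)$ and whether $w \in L$. Let $X_2 = \Cay(A/L,\gamma_2)$, where $\gamma_2(s+L) = \gamma(s)$ for $s \notin W$, and all of $W/L$ receives one new color. Then the group~$H$ of automorphisms of~$X$ that permute the cosets of~$W$ is the generalized wreath product of $\Aut X_1$ and $\Aut X_2$.
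\end{enumerate}
\end{lem}

\begin{proof}
(\ref{Stabilizer-local}) The difference of two points can change only if it is outside~$W$, and then it changes by~$\pm l$.

(\ref{Stabilizer-H}) By the maximality of~$L$, we have $x + L = y + L$ if and only if $x + W = y + W$ and $\gamma(v - x) = \gamma(v-y)$ for all $v \notin x + W$. So $H$ permutes the cosets of~$L$. Now let $g$ be any permutation that permutes the cosets of~$L$ and the cosets of~$W$. It preserves the colors of the arcs between different cosets of~$W$ if and only if it induces an automorphism of~$X_2$. It preserves the colors of the other arcs if and only if every map $w \mapsto g(x+w) - g(x)$ is an automorphism of~$X_1$.
\end{proof}

\subsection{Miscellany}

A \emph{component} of a finite group is a subnormal subgroup~$T$, such that $T$ is perfect and $\ov T = T/\ctr(T)$ is simple. We write $E(G)$ for the product of the components of~$G$, and $F(G) = \prod_p O_p(G)$ for the Fitting subgroup. We need the following standard facts (see \cite[\S31]{Aschbacher}):
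\begin{itemize}
\item distinct components commute;
\item a component centralizes every normal subgroup that does not contain it;
\item an automorphism of a component~$T$ that is trivial on~$\ov T$ is trivial;
\item the centralizer of $E(G) F(G)$ in~$G$ is $\ctr \bigl( F(G) \bigr)$.
\end{itemize}

\begin{thm}[Thompson; see {\cite[Thm.~5.3.11]{Gorenstein}}] \label{Critical}
Every finite $p$-group~$P$ has a characteristic subgroup~$\Gamma$, such that $\Gamma/\ctr(\Gamma)$ is elementary abelian, $C_P(\Gamma) = \ctr(\Gamma)$, and every nontrivial $p'$-automorphism of~$P$ is nontrivial on~$\Gamma$.
\end{thm}

We use only the following part of Li's classification.

\begin{thm}[Li {\cite[Thm.~1.1]{Li-Abelian}}] \label{Li}
Suppose a primitive permutation group of degree~$m$ has a regular abelian subgroup~$R$, and is not of affine type. Then its socle is its unique minimal normal subgroup, and $R$ normalizes each simple factor of the socle. If the socle is simple, then it is one of the following $2$-transitive groups:
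\begin{enumerate}
\item $\Alt(m)$, with $m \ge 5$;
\item $\PSL(d,q)$, acting on the $m = (q^d-1)/(q-1)$ points of a projective space, in which case $R$ is a Singer subgroup of $\PGL(d,q)$, unless $(d,q) = (2,8)$;
\item $\PSL(2,11)$, $M_{11}$, $M_{12}$, or $M_{23}$, with $m = 11$, $11$, $12$, or $23$, respectively.
\end{enumerate}
\end{thm}

\begin{rem} \label{ListRem}
Each group in this list has nonabelian point stabilizers. Also, an abstract simple group occurs in the list with at most two different degrees.
\end{rem}

\begin{lem} \label{SmallOrbit}
There is a bounded integer $u \ge 1$, such that $|N(0)| \le p^u$ for every prime~$p$ and every elementary abelian $p$-subgroup~$N$ of $\Sym(A)$ that is normalized by~$A$.
\end{lem}

\begin{proof}
Let $U = N(0)$ and $|U| = p^k$. The group induced by~$N$ on~$U$ is regular, and is normalized by~$U$, so $U$ embeds in $\AGL(k,p) \le \GL(k+1,p)$. A unipotent element of $\GL(k+1,p)$ has order less than $p(k+1)$. Since $U$ is abelian of rank at most~$r$, this yields $p^k \le \bigl( p(k+1) \bigr)^r$. So $k \le r + r \log_2 (k+1)$.
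\end{proof}

\begin{notation} \label{zNotation}
Fix $u = u(r)$ as in Lemma~\ref{SmallOrbit}, and let $z = u^2 + u + 2r$.
\end{notation}

\begin{rem} \label{zRem}
The groups $\Sym(2r)$ and $\GL(u,p)$ have sectional rank at most~$z$. Indeed, an $\ell$-subgroup of $\Sym(k)$ has order at most~$\ell^k$, and a $p$-subgroup of $\GL(u,p)$ has order at most $p^{u^2}$. For $\ell \neq p$, an $\ell$-subgroup of $\GL(u,p)$ is monomial over the algebraic closure of~$\FF_p$, so it is an extension of an abelian group of rank at most~$u$ by an $\ell$-subgroup of $\Sym(u)$.
\end{rem}

\section{Components of a group that contains the translations} \label{ComponentSect}

\begin{notation}
For a component~$T$ of~$G$, let $W_T$ and~$C_T$ be the normalizer and the centralizer of~$T$ in~$A$. If $T$ moves~$0$, we also let
\[ L_T = T(0), \qquad Z_T = L_T \cap C_T, \qquad m(T) = |L_T| / |Z_T| . \]
Note that every component has an $A$-conjugate that moves~$0$.
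\end{notation}

\begin{lem} \label{Component}
Let $T$ be a component of~$G$ that moves~$0$.
\begin{enumerate}
\item \label{Component-support}
The support of~$T$ is~$W_T$. The set $L_T$ is a subgroup, and the orbits of~$T$ on~$W_T$ are its cosets.
\item \label{Component-quotient}
$T$ induces $\ov T$ on $L_T/Z_T$. This action is listed in Theorem~\ref{Li}, with $R = L_T/Z_T$.
\item \label{Component-abelian}
The setwise stabilizer of~$Z_T$ in~$T$ acts on~$Z_T$ by translations.
\item \label{Component-E}
The orbit of~$0$ under $E(G)$ is contained in~$W_T$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the product of the $A$-conjugates of~$T$, and let $L = M(0)$. Then $L$ is a subgroup, and the group $ML$ acts on it. Choose a subgroup $Z < L$, such that $ML$ acts primitively on~$L/Z$.

The image of~$M$ in this primitive group is a nontrivial normal subgroup, and is a product of components. So the primitive group is not affine, and the image of~$M$ is its socle. By Theorem~\ref{Li}, each simple factor of the socle is normalized by~$L$, and hence by~$ML$. The socle is therefore simple. It follows that exactly one $A$-conjugate~$T'$ of~$T$ acts nontrivially on~$L/Z$, and that $T'$ induces~$\ov{T'}$.

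So $L$ normalizes~$T'$. Also, the elements of~$L$ that centralize~$\ov{T'}$ (or, equivalently, centralize~$T'$) are precisely the elements of~$Z$. Since $A$ is abelian, $Z$ centralizes every $A$-conjugate of~$T'$, so it centralizes~$M$. Hence, any element of~$M$ that preserves the set~$Z$ acts on it by a translation.

Each $A$-conjugate of~$T$ other than~$T'$ preserves~$Z$ and is perfect, so it fixes~$0$. Being normal in~$M$, it then fixes all of~$L$. Therefore $T' = T$, $L = L_T$, and $Z = Z_T$. This proves (\ref{Component-quotient}) and~(\ref{Component-abelian}). Furthermore,
\[ \text{$T$ moves $a$} \iff \text{$a^{-1} T a$ moves $0$} \iff a \in W_T , \]
and $T(a) = a + T(0)$ for $a \in W_T$. This proves~(\ref{Component-support}). Finally, $E(G)$ normalizes~$T$, so it preserves the support of~$T$. This proves~(\ref{Component-E}).
\end{proof}

\begin{lem} \label{Independent}
Let $T_1,\ldots,T_k$ be the components of~$G$ that move~$0$.
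\begin{enumerate}
\item \label{Independent-cent}
If $i \neq j$, then $L_{T_i}$ centralizes~$T_j$.
\item \label{Independent-count}
We have $\prod_i m(T_i) \le n$, and at most $2r$ of the groups $\ov{T_i}$ are isomorphic to any given simple group.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{Independent-cent}) Let $U$ be the orbit of~$0$ under $E(G)$. By Lemma~\ref{Component}, the group $E(G)U$ normalizes~$T_i$, so it acts on $U/L_{T_i}$. The kernel of this action contains~$L_{T_i}$, and either centralizes or contains~$T_j$.

Suppose it contains~$T_j$. Then $T_j$ preserves~$L_{T_i}$, and commutes with the group~$T_i$, which is transitive on this set. So $T_j$ induces a regular group on its orbit~$L_{T_j}$. By Lemma~\ref{Component}(\ref{Component-abelian}), the setwise stabilizer of $Z_{T_j}$ in this regular group is abelian. Then $\ov{T_j}$ has abelian point stabilizers on $L_{T_j}/Z_{T_j}$, which contradicts Remark~\ref{ListRem}.

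(\ref{Independent-count}) By (\ref{Independent-cent}), the image of $\sum_i L_{T_i}$ in $\prod_i \Aut T_i$ is isomorphic to $\prod_i L_{T_i}/Z_{T_i}$. This product therefore has order at most~$n$ and rank at most~$r$. The bound on the rank implies that $m(T_i)$ takes each value at most $r$ times. Now apply Remark~\ref{ListRem}.
\end{proof}

\begin{defn}
A component~$T$ is \emph{large} if $\ov T$ is either $\Alt(m)$ with $m \ge 2z + 10$, or $\PSL(d,q)$ with $d \ge z + 10$. We write $\Lambda(G)$ for the product of the large components of~$G$.
\end{defn}

The automorphism groups and Schur multipliers that are used in the next proof can be found in \cite[\S\S2.1 and 5.1]{KL}.

\begin{lem} \label{Large}
Let $T$ be a large component of~$G$ with $W_T = A$. Write $L = L_T$, $C = C_T$, and $Z = Z_T$.
\begin{enumerate}
\item \label{Large-sum}
$A = L + C$.
\item \label{Large-Q}
$T_0$ has a subgroup~$Q$, such that every nontrivial quotient of~$Q$ has sectional rank greater than~$z$, and the orbits of~$Q$ are the sets
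\[ \text{$\{x\}$ \ and \ $(x + L) \setminus C$, \quad for $x \in C$.} \]
These are also the orbits of $(TA)_0$.
\item \label{Large-alt}
If $\ov T$ is alternating, then $Z = \{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m = m(T)$.

(\ref{Large-sum}) An element $a$ of~$A$ induces an automorphism~$\alpha$ of~$\ov T$ that commutes with the automorphisms induced by~$L$. Suppose $\alpha$ is conjugation by a permutation of~$L/Z$. Since $\ov T$ has trivial centralizer in $\Sym(L/Z)$, this permutation commutes with the translations, so it is a translation. Hence $a \in L + C$.

The only other possibility is that $\ov T = \PSL(d,q)$ and $\alpha \notin \mathrm{P\Gamma L}(d,q)$. Write $q = p^f$, with $p$ prime. The Singer group $L/Z$ is generated by the image of a matrix whose eigenvalues are $\omega, \omega^q, \ldots, \omega^{q^{d-1}}$, where $\omega$ generates $\FF_{q^d}^\times$. The automorphism~$\alpha$ is composed of the inverse transpose, a field automorphism, and conjugation by a matrix. Since it centralizes $L/Z$, comparing eigenvalues shows that $\omega^{-p^i} \in \FF_q^\times \, \omega$ for some~$i$. This means $p^i \equiv -1 \pmod{m}$. Since $p^{fd} \equiv 1 \pmod{m}$, we may assume $0 \le i \le fd/2$. Then $m \le q^{d/2} + 1$, which is false because $d \ge 3$.

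(\ref{Large-Q} and \ref{Large-alt}) Let $T^\circ$ be the setwise stabilizer of~$Z$ in~$T$. It is transitive on~$Z$, and Lemma~\ref{Component}(\ref{Component-abelian}) shows that each of its perfect subgroups fixes~$Z$ pointwise.

If $\ov T = \Alt(m)$, then $T$ is $\Alt(m)$ or its double cover, so $T^\circ$ is $\Alt(m-1)$ or its double cover. This is perfect, so $Z = \{0\}$. Let $Q = T^\circ$, which is transitive on $L \setminus Z$.

If $\ov T = \PSL(d,q)$, then $T$ is a quotient of $\SL(d,q)$, and we may assume $T^\circ$ is the image of the stabilizer of a $1$-dimensional subspace $\FF_q v$. Let $Q$ be the image of the stabilizer of~$v$. This stabilizer is the perfect group $\FF_q^{d-1} \rtimes \SL(d-1,q)$, so $Q$ fixes~$0$. Hence, there is an equivariant map from $\FF_q^d \setminus \{0\}$ onto~$L$ that sends $v$ to~$0$. It maps $\FF_q^d \setminus \FF_q v$ onto $L \setminus Z$, so $Q$ is again transitive on $L \setminus Z$.

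In both cases, $Q$ is perfect, and its only nonabelian composition factor is $\Alt(m-1)$ or $\PSL(d-1,q)$. These contain elementary abelian groups of rank $\lfloor (m-1)/2 \rfloor - 1$ and $d - 2$, respectively. So every nontrivial quotient of~$Q$ has sectional rank greater than~$z$.

Since $Q$ commutes with~$C$, and $A = L + C$, the orbits of~$Q$ are as stated. The group $(TA)_0$ contains~$Q$, fixes every element of~$C$ (because it commutes with~$C$), and preserves every coset of~$L$ (because $TA$ acts on $A/L$ by translations). So it has the same orbits.
\end{proof}

\section{Some conditions that imply polynomial index} \label{IndexSect}

\begin{defn}
For an integer $e \ge 1$, we say that $G$ is \emph{$e$-tame} if every elementary abelian normal subgroup of~$G$ has rank at most~$e$, and $|A : W_T| \le e$ for every component~$T$ of~$G$.
\end{defn}

\begin{prop} \label{Tame}
If $G$ is $e$-tame, then $|G : \Lambda(G)| \le n^c$, where $c$ depends only on $r$ and~$e$.
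\end{prop}

\begin{proof}
For each prime~$p$ with $O_p(G) \neq 1$, let $\Gamma_p$ be the subgroup of $O_p(G)$ that is provided by Theorem~\ref{Critical}. It is normal in~$G$. Let $n_p$ be the largest power of~$p$ that divides~$n$. The orbits of $O_p(G)$ are the cosets of a nontrivial $p$-subgroup of~$A$, so $p \le n_p$.

\step{1}{Letting $k = e + ue + ue^2$, we have $|\Gamma_p| \le n_p^k$ and $|{\Aut \Gamma_p}| \le n_p^{k^2}$.}
Write $\Gamma = \Gamma_p$ and $Z = \ctr(\Gamma)$. The elements of order at most~$p$ in~$Z$ form an elementary abelian normal subgroup~$\Omega$ of~$G$, so $Z$ has rank at most~$e$. The exponent of~$Z$ is at most~$n_p$, because its orbits have at most $n_p$ points. So $|Z| \le n_p^e$. Also, there are points $x_1,\ldots,x_e$ whose pointwise stabilizer in~$\Omega$, and hence in~$Z$, is trivial.

The group $\Gamma$ induces an elementary abelian group on $A/Z(0)$, and $Z \Gamma_x$ is the stabilizer of the coset $Z(x)$. So Lemma~\ref{SmallOrbit} tells us that $|\Gamma : Z\Gamma_x| \le p^u$. Let
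\[ \Delta = Z\Gamma_{x_1} \cap \cdots \cap Z\Gamma_{x_e} , \]
so $Z \le \Delta$ and $|\Gamma : \Delta| \le p^{ue}$. The commutator subgroup of $Z\Gamma_x$ is contained in $Z \cap \Gamma_x$, so $\Delta$ is abelian. Taking commutators therefore embeds $\Delta/Z$ in $\Hom(\Gamma/\Delta, Z)$, which has order at most $p^{ue^2}$. Hence $|\Gamma : Z| \le p^{ue + ue^2}$. So $\Gamma$ has order at most $n_p^k$, and is generated by $k$ elements. This completes the step.

\step{2}{Let $R$ be the centralizer in~$G$ of $E(G) \prod_p \Gamma_p$. Then $R \le \prod_p \Gamma_p$.}
The subgroup~$R$ is normal in~$G$, and it induces a $p$-group of automorphisms on each $O_p(G)$. So $R/R_1$ is nilpotent, where $R_1$ is the centralizer of $F(G)$ in~$R$. Note that $R_1 \le \ctr \bigl( F(G) \bigr)$.

Let $P$ be a Sylow $p$-subgroup of~$R$, for any prime~$p$, so $PR_1$ is normal in~$R$. The group~$P$ contains the $p$-part of~$R_1$, and centralizes $O_\ell(G)$ for all $\ell \neq p$. So $P$ is the unique Sylow $p$-subgroup of $PR_1$, and hence of~$R$. Therefore $P \le O_p(G)$. Since $P \le R$, Theorem~\ref{Critical} shows that $P$ is trivial or contained in~$\ctr(\Gamma_p)$.

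\step{3}{Completion of the proof.}
Every component is one of the (at most~$e$) $A$-conjugates of a component that moves~$0$. So Lemma~\ref{Independent} shows that there are at most $\log_2 n$ conjugacy classes of components, each with at most $2re$ members. The subgroup $G^\circ$ that normalizes every component therefore has index at most $\bigl( (2re)! \bigr)^{\log_2 n}$ in~$G$.

The group $G^\circ/R$ embeds in $\prod_p \Aut \Gamma_p \times \prod_T \Aut \ov T$, and the image of $\Lambda(G)$ is the product of the groups~$\ov T$ with $T$ large. Let $\kappa(T)$ be $|{\Out \ov T}|$ if $T$ is large, and $|{\Aut \ov T}|$ otherwise. Then
\[ |G^\circ : \Lambda(G)| \le |R| \cdot \prod_p |{\Aut \Gamma_p}| \cdot \prod_T \kappa(T) \le n^{k + k^2} \prod_T \kappa(T) . \]

Finally, there is a bounded~$k'$, such that $\kappa(T) \le m(T)^{k'}$ whenever $T$ moves~$0$. Indeed, for $\PSL(d,q)$ with $q = p^f$ and $m = (q^d-1)/(q-1)$, we have $|{\Out \ov T}| \le 2df \le m^3$ and $|{\Aut \ov T}| \le m^{d^2+3}$. A large alternating group has $|{\Out \ov T}| = 2$, and the remaining groups in Theorem~\ref{Li} have bounded order. So $\prod_T \kappa(T) \le n^{ek'}$, by Lemma~\ref{Independent}(\ref{Independent-count}).
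\end{proof}

The next result is the main step toward conclusion~(\ref{Main-wreath}) of Theorem~\ref{Main}. It will be applied to a quotient of $\Aut X$, so it is important that $G$ is not assumed to be the full automorphism group of a digraph.

\begin{prop} \label{Rigid}
Let $Y$ be a nonempty union of subgroups of~$A$, let $W = \langle Y \rangle$, and let $\cY = \{\, g(Y) \mid g \in G_0 \,\}$. Assume:
\begin{enumerate}
\item \label{Rigid-rank}
the group induced by $G_0$ on~$\cY$ has sectional rank at most~$z$,
\item \label{Rigid-proper}
$W \neq A$, and
\item \label{Rigid-gen}
$Y' \cup U$ generates~$A$, for every $Y' \in \cY$ and every nontrivial $G$-subgroup~$U$.
\end{enumerate}
Assume also that every member of~$\cY$ is a union of subgroups. Then the elements of~$G$ that permute the cosets of~$W$ form a subgroup of index at most~$n^c$, where $c$ is bounded.
\end{prop}

\begin{proof}
From (\ref{Rigid-proper}) and~(\ref{Rigid-gen}), we see that
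\begin{equation} \label{NoSubgroup}
\text{$W$ contains no nontrivial $G$-subgroup.}
\end{equation}
For $x \in A$, let $\cY_x = \{\, x + Y' \mid Y' \in \cY \,\}$. If $g \in G$, then the map $y \mapsto g(x+y) - g(x)$ belongs to~$G_0$, so $g(\cY_x) = \cY_{g(x)}$. Let $G^{[x]}$ be the kernel of the action of $G_x$ on~$\cY_x$, so $g G^{[x]} g^{-1} = G^{[g(x)]}$.

\step{1}{Every elementary abelian normal $p$-subgroup~$N$ of~$G$ has bounded rank.}
We may assume $U = N(0)$ is nontrivial. Let $N^{[x]} = N \cap G^{[x]}$ and $w = u + z$. By Lemma~\ref{SmallOrbit} and~(\ref{Rigid-rank}), we have $|N : N^{[x]}| \le p^w$. Since $N$ is abelian, and is transitive on $x + U$, the group $N^{[x]}$ depends only on the coset $x + U$. In particular, it is normalized by~$U$.

Let $N'$ be the setwise stabilizer of $W \cap U$ in~$N$. It contains~$N_0$, which acts trivially on~$U$. We claim that
\begin{equation} \label{InStabilizer}
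N^{[s]} \le N' \quad \text{for all $s \in Y$.}
\end{equation}
Indeed, $N^{[s]}$ preserves the set $s + Y$, which contains~$0$ and is contained in~$W$. So the orbit of~$0$ under $N^{[s]}$ is contained in $W \cap U$. Since $U$ normalizes~$N^{[s]}$, the orbits of $N^{[s]}$ on~$U$ are therefore the cosets of a subgroup of $W \cap U$. This proves the claim.

Let $N'' = \bigcap_{g \in G_0} g N' g^{-1}$. Then $N''G_0$ is a subgroup of~$G$, so $N''(0)$ is a block. It is contained in~$W$, so \eqref{NoSubgroup} implies $N'' = N_0$.

We now pass to the dual space $N^* = \Hom(N,\FF_p)$, on which $A$ acts by $(a \cdot \lambda)(g) = \lambda(aga^{-1})$. Since $N'' = N_0$, the annihilator $N_0^\perp$ is the sum of the annihilators of the groups $gN'g^{-1}$, for $g \in G_0$. Therefore, by \eqref{InStabilizer}, $N_0^\perp$ has a basis in which each element~$\lambda$ has the following property: there is some $Y' \in \cY$, such that $\lambda$ vanishes on $N^{[s]}$ for all $s \in Y'$.

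Fix such $\lambda$ and~$Y'$. For $s \in U$, the functional~$\lambda$ also vanishes on~$N^{[s]}$, because $N^{[s]} = N^{[0]} \le N_0$. Since $N^{[s]} = s N^{[0]} s^{-1}$, we conclude that
\[ s \cdot \lambda \in (N^{[0]})^\perp \quad \text{for all $s \in Y' \cup U$.} \]
The cyclic module $\FF_p[A] \cdot \lambda$ can be identified with a quotient algebra~$R$ of $\FF_p[A]$, and we have just seen that the image of $Y' \cup U$ spans a subspace of~$R$ of dimension at most~$w$. Choose a basis of this subspace from the image of $Y' \cup U$. By~(\ref{Rigid-gen}), it generates the commutative algebra~$R$. Since $Y' \cup U$ is a union of subgroups, all powers of each basis element remain in the subspace, so each basis element satisfies a polynomial of degree at most~$w$. Therefore $\dim R \le w^w$.

Finally, $N_0^\perp$ has dimension at most~$u$, and it generates the module~$N^*$, because $\bigcap_x N_x$ is trivial. So $N$ has rank at most $u w^w$.

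\step{2}{For every component~$T$ of~$G$, we have $|A : W_T| \le (z+1)^z$. If $T$ is large, then $W_T = A$.}
By Lemma~\ref{Component}, $|W_T|$ is the size of the support of~$T$, so we are free to replace $T$ with a $G$-conjugate. Let $M$ be the product of these conjugates, and let $U = M(0)$, which is a nontrivial $G$-subgroup. A conjugate that fixes~$0$ fixes all of~$U$, because it is normal in~$M$. If a conjugate~$T'$ moves~$0$, then $U \le W_{T'}$, and the orbits of~$T'$ on~$U$ are the cosets of~$L_{T'}$. So $U$ is the sum of these subgroups~$L_{T'}$. By \eqref{NoSubgroup}, we may therefore assume that $T$ moves~$0$, and that $L_T \not\subseteq W$.

Let $s \in Y \setminus W_T$. The component $sTs^{-1}$ has support $s + W_T$, so it is contained in~$G_0$. Its orbit $s + L_T$ meets~$Y$, but is not contained in~$W$. So $sTs^{-1}$ does not preserve~$Y$, and hence acts nontrivially on~$\cY$.

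Thus, if $Y$ meets $j$ nontrivial cosets of~$W_T$, then $j$ distinct conjugates of~$T$ act nontrivially on~$\cY$. Their images commute with each other, so they generate a group that has $\ov T^{\,j}$ as a quotient. Now (\ref{Rigid-rank}) implies $j \le z$. If $T$ is large, it implies $j = 0$, because $\ov T$ itself has sectional rank greater than~$z$.

Since $U \le W_T$, we see from~(\ref{Rigid-gen}) that the image of~$Y$ generates $A/W_T$. This image is a union of subgroups, and has $j + 1$ elements. So $|A : W_T| \le (j+1)^j$.

\step{3}{Completion of the proof.}
By the first two steps and Proposition~\ref{Tame}, it suffices to show that every large component~$T$ permutes the cosets of~$W$. Since $W_T = A$, Lemma~\ref{Large} applies. By~(\ref{Rigid-rank}), the subgroup~$Q$ of that lemma acts trivially on~$\cY$. So $Y$ is a union of orbits of~$Q$, and is therefore invariant under $(TA)_0$. Hence, $W$ is a $TA$-subgroup, by Lemma~\ref{Blocks}(\ref{Blocks-gen}).
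\end{proof}

\section{Digraphs with no wreath decomposition across a block} \label{NoWreathSect}

\begin{assump}
In this section and the next, $X = \Cay(A,\gamma)$ and $G = \Aut X$.
\end{assump}

\begin{defn}
A wreath decomposition $(L,W)$ of~$X$ is \emph{across} a subgroup~$U$ if $L \le U \le W$.
\end{defn}

\begin{thm} \label{NoWreath}
If $X$ has no wreath decomposition across a $G$-subgroup, then Theorem~\ref{Main} holds for~$X$, with conclusion~\textup{(\ref{Main-sym})}.
\end{thm}

The proof will use the following lemma. It was suggested by the classical criterion that a complex linear Lie algebra has finite type if it contains no matrix of rank one (see \cite[Ch.~I]{Kobayashi}). Here, wreath decompositions play the role of the matrices of rank one.

\begin{lem} \label{BoundedRank}
Let $N$ be an elementary abelian normal $p$-subgroup of~$G$, and let $U = N(0)$. If $X$ has no wreath decomposition across~$U$, then $N$ has bounded rank.
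\end{lem}

\begin{proof}
Let $N_1$ be the centralizer of~$U$ in~$N$. Each element of~$N_1$ has the form $x \mapsto x + f(x)$, where $f \colon A \to U$ is constant on the cosets of~$U$. Composition corresponds to addition of functions. So $N_1$ is identified with an $\FF_p$-space~$F$ of functions from~$A$ to $V = \{\, v \in U \mid pv = 0 \,\}$. Note that $\dim V \le r$. Since $A$ normalizes~$N_1$, the space $F$ is an $\FF_p[A]$-module, with $(s \cdot f)(x) = f(x+s)$. Let $J$ be the augmentation ideal of $\FF_p[A]$, and let $\delta_s \in J$ be the difference of the group element~$s$ and the identity of the algebra, so $(\delta_s f)(x) = f(x+s) - f(x)$.

For $s \in A$, define the subspace
\[ V_s = \{\, f(s) - f(0) \mid f \in F \,\} \le V . \]
Since $F$ is invariant under translations, every function in $\delta_s F$ takes all of its values in~$V_s$. Also, the map $x \mapsto x + f(x) - f(0)$ belongs to~$G_0$ for each $f \in F$, so $\gamma$ is constant on $s + V_s$.

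Let $v$ be a nonzero element of~$V$, and let $W$ be the subgroup generated by $\{\, s \mid v \notin V_s \,\}$. Then $U \le W$, because $V_s = \{0\}$ for $s \in U$. If $W \neq A$, then $(\langle v \rangle, W)$ is a wreath decomposition across~$U$. Therefore
\begin{equation} \label{Generates}
\text{$\{\, s \in A \mid v \notin V_s \,\}$ generates~$A$, for every nonzero $v \in V$.}
\end{equation}

We claim that if $F'$ is a submodule of~$F$ whose values span a subspace~$V'$ of dimension at most~$k$, then $J^k F' = 0$. This is clear if $V' = \{0\}$. Otherwise, choose a nonzero $v \in V'$. If $v \notin V_s$, then the values of the submodule $\delta_s F'$ lie in the proper subspace $V' \cap V_s$ of~$V'$, so $J^{k-1} \delta_s F' = 0$, by induction on~$k$. By \eqref{Generates}, these elements~$\delta_s$ generate the ideal~$J$. This proves the claim.

So $J^r F = 0$. A function $f \in F$ is determined by the linear map $\alpha \mapsto (\alpha f)(0)$ from $\FF_p[A]/J^r$ to~$V$. Since $A$ has $r$ generators, the dimension of $\FF_p[A]/J^r$ is at most $\binom{2r-1}{r}$. Hence $N_1$ has bounded rank.

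Now consider $N$ as an $\FF_p[U]$-module, and let $I$ be the augmentation ideal of $\FF_p[U]$. For every~$x$, the $p$-group~$U$ acts on $N/N_x$, which has dimension at most~$u$. So $I^u N = 0$. Let $M_j$ be the submodule that is annihilated by~$I^j$, so $M_1 = N_1$ and $M_u = N$. If $s_1,\ldots,s_r$ generate~$U$, then the map $(\delta_{s_1},\ldots,\delta_{s_r})$ embeds $M_{j+1}/M_j$ in $(M_j/M_{j-1})^r$, for $j \ge 1$. So $N$ has bounded rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{NoWreath}]
Let $T$ be a component of~$G$ that moves~$0$, and let $U$ be the orbit of~$0$ under $E(G)$. By Lemma~\ref{Component}, we have $L_T \le U \le W_T$. For $s \notin W_T$, the group $sTs^{-1}$ fixes~$0$ and is transitive on $s + L_T$. So, if $W_T \neq A$, then $(L_T,W_T)$ is a wreath decomposition across the $G$-subgroup~$U$. We conclude that $A$ normalizes every component. Together with Lemma~\ref{BoundedRank}, this shows that $G$ is $e$-tame for a bounded~$e$. By Proposition~\ref{Tame}, it now suffices to find a subgroup~$H$ of the required form that contains $\Lambda(G)$.

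Let $T$ be a large component, and use the notation of Lemma~\ref{Large}. Let $\Sigma$ be the group of all permutations of~$L$ that commute with the translations in~$Z$. Extend each $\sigma \in \Sigma$ to~$A$ by
\[ \sigma(l + x) = \sigma(l) + x \quad \text{for $l \in L$ and $x \in C$.} \]
This is well defined, because $L \cap C = Z$. If the difference of two points is in~$C$, then $\sigma$ does not change it. If the difference is in $(x + L) \setminus C$, then it remains in this set, on which $\gamma$ is constant by Lemma~\ref{Large}(\ref{Large-Q}). So $\Sigma \le G$.

We have $T \le \Sigma$, so $T$ is subnormal in~$\Sigma$. Since $\Sigma$ induces the full symmetric group on~$L/Z$, it follows that $\ov T = \Alt(L/Z)$. By Lemma~\ref{Large}, we therefore have $Z = \{0\}$ and $A = L \times C$, and $\Sigma$ is $\Sym(L)$, acting on the first coordinate.

Now let $T_1,\ldots,T_k$ be the large components, and let $A_i = L_{T_i}$. We have shown that $A = A_i \times C_{T_i}$, and Lemma~\ref{Independent} tells us that $A_j \le C_{T_i}$ for $j \neq i$. So $A = D \times A_1 \times \cdots \times A_k$, where $D$ is the centralizer of $\Lambda(G)$ in~$A$, and $C_{T_i}$ is the product of the factors other than~$A_i$. The group $H = D \times \Sym(A_1) \times \cdots \times \Sym(A_k)$ is a subgroup of~$G$ that contains $A$ and $\Lambda(G)$.
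\end{proof}

\section{Digraphs with a wreath decomposition across a block} \label{WreathSect}

The following result completes the proof of Theorem~\ref{Main}.

\begin{thm} \label{Wreath}
If $X$ has a wreath decomposition across a $G$-subgroup, then Theorem~\ref{Main} holds for~$X$, with conclusion~\textup{(\ref{Main-wreath})}.
\end{thm}

An element of~$G_0$ need not map subgroups of~$A$ to subgroups, so it need not carry one wreath decomposition to another. We therefore construct a family of subgroups that $G_0$ does permute, and from which wreath decompositions can be recovered. The construction refines a familiar device (see, for example, \cite{Dobson-CI}), in which two blocks are declared to be equivalent if they have the same pointwise stabilizer in the kernel of the action on blocks.

\begin{notation} \label{YNotation}
Let $U$ be a nontrivial $G$-subgroup.
\begin{enumerate}
\item $K$ is the kernel of the action of~$G$ on~$A/U$. Note that $K \cap A = U$, so $K$ is transitive on each coset of~$U$, and $(KA)_0 = K_0$.
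\item $\cB$ is the set of blocks for the action of~$K$ on~$U$ that contain~$0$. Its members are subgroups of~$U$, and they are permuted by~$G_0$.
\item For $V \in \cB$, we let $K[V]$ be the kernel of the action of~$K$ on~$U/V$, and let $W[V]$ be the normalizer of $K[V]$ in~$A$. Note that $K[V] \cap U = V$ and $U \le W[V]$.
\item For each nontrivial $L \in \cB$, we let
\[ Y(L) = \bigcup \{\, W[V] \mid V \in \cB, \ L \not\subseteq V \,\} . \]
This is a nonempty union of subgroups that contain~$U$.
\end{enumerate}
\end{notation}

\begin{lem} \label{YLemma}
Let $L$ be a nontrivial member of~$\cB$.
\begin{enumerate}
\item \label{YLemma-invt}
$g \bigl( Y(L) \bigr) = Y \bigl( g(L) \bigr)$ for all $g \in G_0$.
\item \label{YLemma-wreath}
If $W$ is any proper subgroup of~$A$ that contains $Y(L)$, then $(L,W)$ is a wreath decomposition of~$X$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{YLemma-invt}) Let $V \in \cB$ and $s \in A$. The kernels of the actions of~$K$ on the block systems of $s + U$ are the groups $s K[V'] s^{-1}$, for $V' \in \cB$. Such a group intersects~$U$ in~$V'$, so it can equal $K[V]$ only if $V' = V$. Therefore
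\[ s \in W[V] \iff \text{$K[V]$ is the kernel of~$K$ on some block system of $s + U$.} \]
An element~$g$ of~$G_0$ conjugates $K[V]$ to $K[g(V)]$, and carries the block systems of $s + U$ to those of $g(s) + U$. Hence $g(W[V]) = W[g(V)]$, and the conclusion follows.

(\ref{YLemma-wreath}) We have $L \le U \le W$. Given $s \notin W$, let $S = K_0(s)$, which is a subset of $s + U$, and let
\[ V = \{\, v \in A \mid S + v = S \,\} \le U . \]
Since $(KA)_0 = K_0$, the group~$K$ acts by automorphisms on $\Cay(A,S)$. Two vertices of this digraph have the same in-neighbors if and only if they are in the same coset of~$V$. So $V \in \cB$.

Let $k \in K[V]$ and $y \in s + U$. The set $y - S$ of in-neighbors of~$y$ is a union of cosets of~$V$ in~$U$, so it is preserved by~$k$. Hence $k(y) \in y + V$. This shows $K[V] \le s K[V] s^{-1}$, so $s \in W[V]$. Since $s \notin Y(L)$, we must have $L \le V$. Therefore $s + L \subseteq S$, so $\gamma$ is constant on $s + L$.
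\end{proof}

\begin{lem} \label{ChooseL}
If $X$ has a wreath decomposition across~$U$, then there is a nontrivial $L \in \cB$, such that $\langle Y(L) \rangle \neq A$, and the group induced by $G_0$ on $\{\, g(L) \mid g \in G_0 \,\}$ has sectional rank at most~$z$.
\end{lem}

\begin{proof}
Let $(L_1,W_1)$ be a wreath decomposition across~$U$. The elements of~$K$ that fix every point outside~$W_1$ form a normal subgroup of~$K$, which is nontrivial by Lemma~\ref{Stabilizer}(\ref{Stabilizer-local}). Let $M$ be a minimal normal subgroup of~$K$ that is contained in it. After conjugating by an element of~$W_1$, we may assume that $M$ moves~$0$. Then $L = M(0)$ is a nontrivial member of~$\cB$.

Suppose $V \in \cB$ and $s \in W[V] \setminus W_1$. Since $M$ fixes $s + U$ pointwise, we have $M \le s K[V] s^{-1} = K[V]$, so $L \le V$. This shows $Y(L) \subseteq W_1$. It remains to bound the sectional rank, for which we use Remark~\ref{zRem}.

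\case{1}{Assume $M$ is an elementary abelian $p$-group.}
The $G$-conjugates of~$M$ are minimal normal subgroups of~$K$, so they generate an elementary abelian normal subgroup~$N$ of~$G$. Identifying $N(0)$ with $N/N_0$, we see from Lemma~\ref{SmallOrbit} that $G_0$ acts on $N(0)$ as a subgroup of $\GL(u,p)$. Every set $g(L)$ is contained in $N(0)$, so the action on these sets is a quotient of this action.

\case{2}{Assume $M$ is not abelian.}
Then $M$ is a product of isomorphic simple components of~$G$. Each $G_0$-conjugate of~$M$ has a simple factor that moves~$0$, and distinct conjugates have no simple factor in common. By Lemma~\ref{Independent}(\ref{Independent-count}), there are at most $2r$ conjugates. So there are at most $2r$ sets $g(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Wreath}]
Among the $G$-subgroups across which $X$ has a wreath decomposition, choose a maximal one~$U$. Adopt Notation~\ref{YNotation}, let $L$ be as in Lemma~\ref{ChooseL}, and let $W = \langle Y(L) \rangle$.

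We apply Proposition~\ref{Rigid} to the action of $G/K$ on $A/U$, with $Y = Y(L)/U$. The stabilizer of the identity element of $A/U$ is the image of~$G_0$. So Lemma~\ref{YLemma}(\ref{YLemma-invt}) shows that
\[ \cY = \{\, Y \bigl( g(L) \bigr)/U \mid g \in G_0 \,\} . \]
In particular, every member of~$\cY$ is a union of subgroups. Hypotheses (\ref{Rigid-rank}) and~(\ref{Rigid-proper}) of the proposition follow from Lemma~\ref{ChooseL}.

Suppose hypothesis~(\ref{Rigid-gen}) fails. Then there are a $G$-subgroup $U' > U$ and an element $g$ of~$G_0$, such that $Y \bigl( g(L) \bigr) \cup U'$ generates a proper subgroup~$W'$ of~$A$. By Lemma~\ref{YLemma}(\ref{YLemma-wreath}), the pair $\bigl( g(L), W' \bigr)$ is a wreath decomposition. It is across~$U'$, which contradicts the maximality of~$U$.

So the proposition applies. Since $K$ preserves every coset of~$W$, we conclude that the group~$H$ of automorphisms of~$X$ that permute the cosets of~$W$ has index at most $|A/U|^c \le n^c$ in~$G$. It contains~$A$. By Lemma~\ref{YLemma}(\ref{YLemma-wreath}), the pair $(L,W)$ is a wreath decomposition. After enlarging~$L$ as much as possible, Lemma~\ref{Stabilizer}(\ref{Stabilizer-H}) shows that $H$ has the required form.
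\end{proof}

\section{Corollaries and examples} \label{EgSect}

\begin{proof}[Proof of Corollary~\ref{OrderCor}]
Assume $X$ is not a generalized wreath product, so $H$ is as in Theorem~\ref{Main}(\ref{Main-sym}). If $k = 0$, then $H = A$, so $|{\Aut X}| \le n^{c+1}$. It therefore suffices to show that every $A_i$ has prime order. Let $C$ be the product of the other factors of~$A$. Since $\Sym(A_i) \le \Aut X$, the function~$\gamma$ is constant on $(s + A_i) \setminus C$, for every $s \in A$. If $A_i$ had a nontrivial, proper subgroup~$L$, then $(L, L \times C)$ would be a wreath decomposition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CoverCor}]
We may assume $n > 1$. Then $BX$ is connected, for otherwise its connection set would lie in a nontrivial, proper subgroup~$W$, and $(W,W)$ would be a wreath decomposition. So every automorphism of $BX$ respects the bipartition, which implies that $\Aut X \times \ZZ_2$ is the centralizer of the translation by $(0,1)$.

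Apply Theorem~\ref{Main} to~$BX$. As in the preceding proof, $H = D \times \prod_i \Sym(A_i)$, where each $|A_i|$ is an odd prime. The element $(0,1)$ has order~$2$, so it belongs to~$D$, and is therefore central in~$H$. Hence $H \le \Aut X \times \ZZ_2$.
\end{proof}

The next example shows that $c(r)$ grows at least exponentially.

\begin{eg} \label{Sharp}
Let $k \ge 1$, and let $p > k + 3$ be prime. Define
\[ V = \Bigl\{\, (v_0,\ldots,v_{k+1}) \in \FF_p^{k+2} \Bigm| \sum_{t=0}^{k+1} (-1)^t \tbinom{k+1}{t} v_t = 0 \,\Bigr\} , \]
and let $A = \FF_p^k \times \FF_p^k \times V$, which has rank $3k+1$. For $0 \le t \le k+1$, let
\[ E_t = \{\, (x,y,v) \in A \mid x + ty = 0, \ v_t = 0 \,\} . \]
Consider $V$ as a subgroup of~$A$, and let $X = \Cay(A,S)$, where $S = \bigcup_t E_t \setminus V$. Then $X$ is a connected graph with $|{\Aut X}| \ge p^{\binom{2k}{k}}$, but the only subgroup~$H$ that has one of the two forms in Theorem~\ref{Main} is $H = A$.
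\end{eg}

\begin{proof}
Let $\varphi$ be a polynomial over~$\FF_p$ in $k$ variables, of degree at most~$k$, and let $f(x,y) = \bigl( \varphi(x + ty) \bigr)_{t=0}^{k+1}$. The $(k+1)$st difference of the function $t \mapsto \varphi(x+ty)$ vanishes, so $f(x,y) \in V$. The permutation
\[ (x,y,v) \mapsto \bigl( x, y, v + f(x,y) \bigr) \]
permutes the cosets of~$V$ and the cosets of each~$E_t$, so it is an automorphism of~$X$. Since $k < p$, this provides $p^{\binom{2k}{k}}$ distinct automorphisms.

Any two of the subspaces~$E_t$ span~$A$, and $E_t \setminus V$ spans~$E_t$, so $X$ is connected. A point outside~$V$ lies in at most one~$E_t$, and a nonzero element of~$V$ has at least two nonzero coordinates. So every nonzero $l \in A$ lies outside at least two of the~$E_t$. Given any proper subgroup~$W$, we may therefore choose~$t$, such that $l \notin E_t$ and $E_t \not\subseteq W$, and then choose $s \in E_t \setminus (V \cup W)$. The line $s + \langle l \rangle$ is not contained in any~$E_{t'}$, so at most $k + 2 < p - 1$ of its points are in~$S$, although $s \in S \setminus W$.

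This rules out a wreath decomposition $(L,W)$, by taking $l \in L$. It also rules out a decomposition $A = A_1 \times W$ with $A_1$ nontrivial and $\Sym(A_1) \le \Aut X$: taking $l \in A_1$, every point of the line that is outside~$W$ would be in~$S$, and there are at least $p - 1$ such points.
\end{proof}

\begin{eg} \label{NotInvt}
Let $p \ge 5$ be prime, let $A = A_1 \times A_2$ with $A_i = \ZZ_p \times \ZZ_2$, and let $S_i = \{\pm 1\} \times \ZZ_2 \subseteq A_i$. The graph $X = \Cay(A, S_1 \cup S_2)$ has the wreath decomposition $(L, L \times A_2)$, where $L$ is the subgroup of order~$2$ in~$A_1$. However, there is no wreath decomposition $(L,W)$ in which $W$ is an $(\Aut X)$-subgroup.
\end{eg}

\begin{proof}
Such a subgroup~$W$ is invariant under the automorphism that interchanges the two coordinates. Since $X$ is connected, there exist $s_1 \in S_1 \setminus W$ and $s_2 \in S_2 \setminus W$. Let $l \in L$ have prime order. The projection of $S_1 \cup S_2$ to $\ZZ_p^2$ has only four elements, so $l$ does not have order~$p$. Then $l$ has order~$2$, so $s_i + l \in S_i$ for both values of~$i$. This gives $l \in A_1 \cap A_2 = \{0\}$, a contradiction.
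\end{proof}

\end{document}
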